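\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ncyc}{N_{\rm cyc}}

\title{\textbf{Sub-Nyquist Acceleration of Time-Domain\\ Gravitational Waveform Surrogate Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravitational-wave inference needs frequency-domain templates, often at only a few hundred frequencies. Time-domain surrogates such as \texttt{mlgw-jax} obtain them by sampling the whole signal on a dense grid and applying a fast Fourier transform, at a cost that grows at least linearly with the duration. This work replaces that step with one explicit sum over a sparse time grid, from which aliased terms are removed by an error-function mask. We prove that the sum converges exponentially at every frequency, with explicit constants and without assuming a monotonic chirp. For an analytic class of non-precessing inspiral--merger--ringdown signals, accuracy $\varepsilon$ takes $O(\log\varepsilon^{-1}\log\log\varepsilon^{-1})$ samples per frequency, whatever the duration or the detector sampling rate. We also prove that no deterministic algorithm can improve this order. The whole spectrum of a signal with $\Ncyc$ cycles takes $O(\sqrt{\Ncyc})$ samples at fixed accuracy, against order $\Ncyc^{8/5}$ for the dense grid. The guarantees extend to gradients and Hessians and, at a slowly growing cost, to simple precession. Errors in the samples are amplified in mean square by at most a universal constant. The results are mathematical, and no timings are reported.
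\end{abstract}

\section{Introduction}\label{sec:intro}

The properties of a compact binary are inferred by comparing gravitational-wave (GW) data with millions of templates. Several of the most accurate waveform models are formulated in the time domain, whereas the likelihood is usually evaluated in the frequency domain. Moving from one to the other will become more expensive with third-generation detectors, in which a signal can last for hours.

Surrogate models have made the dependence on the source parameters cheap to evaluate. Frattale Mascioli et al.~\cite{source} ported the \texttt{mlgw}~\cite{mlgw1,mlgw2} and \texttt{mlgw-bns}~\cite{mlgwbns} surrogates to \texttt{JAX}. They obtained differentiable generators that are about two orders of magnitude faster on a GPU than the original codes. The later \texttt{romjax} framework~\cite{romjax} reaches smaller mismatches and evaluates a likelihood in $17$--$19\,\mu$s, and Ref.~\cite{purrer} provides a differentiable precessing surrogate.

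The binary black hole (BBH) surrogates in these works share a limitation. Each template is evaluated on a uniform time grid and passed to a fast Fourier transform (FFT). A request for a single frequency therefore costs as much as a request for all of them. This removes the benefit of frequency-domain relative binning~\cite{cornish10,zackay} and reduced order quadrature~\cite{roq}. Relative binning is used, for instance, in the binary neutron star (BNS) analysis of Ref.~\cite{source} and in the real-time analyses of Ref.~\cite{yallup}.

We remove this limitation with a quadrature rule that needs only samples of the signal and a rough estimate of its instantaneous frequency. The main results are the following.
\begin{itemize}
\item \emph{Accuracy and stability.} One formula covers inspiral, merger and ringdown, with an exponentially small error (Theorem~\ref{thm:main}). It is stable against errors in the samples (Theorem~\ref{thm:stable}).
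\item \emph{Cost.} For non-precessing signals, the number of samples per frequency is independent of the duration (Theorem~\ref{thm:cbc}), also for parameter derivatives (Corollary~\ref{cor:der}).
\item \emph{Optimality.} The dependence of this number on the accuracy is the best possible (Theorem~\ref{thm:lower}).
\end{itemize}
To our knowledge, this is the first Fourier transform of complete time-domain waveforms that is proved to reach any accuracy at a cost independent of the duration.

Section~\ref{sec:budget} reviews the existing methods. Section~\ref{sec:method} introduces the rule and states the theorems. Section~\ref{sec:app} applies them to surrogates and to the likelihood. All the theorems are proved in Appendix~\ref{app}.

\section{Fourier Transforms and Generation Budget}\label{sec:budget}

Following Refs.~\cite{mlgwbns,source}, we write the cost of a template as $t_{\rm overhead}+N_{\rm points}t_{\rm point}$. Compilation and batching lower the two times in this expression, but leave $N_{\rm points}=f_sT$ unchanged, where $T$ is the duration and $f_s$ the sampling frequency. The seven-mode BBH benchmark of Ref.~\cite{source} has $81\,920$ points per mode. Since $f_s$ must resolve the merger and $\Ncyc\propto T^{5/8}$, one has $N_{\rm points}\propto\Ncyc^{8/5}$.

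The classical alternative is the stationary phase approximation (SPA)~\cite{droz}, which underlies the approximant~\cite{teobspa} on which \texttt{mlgw-bns} is trained. It needs a monotonic frequency, degrades near merger, and has no parameter that reduces its error. Haberland and Buonanno~\cite{haberland} join an SPA inspiral to an FFT of the late signal, which gives small mismatches on arbitrary frequency grids. Below the transition frequency, however, the SPA error remains. Shifted uniform asymptotics~\cite{sua} and the expansions of Ref.~\cite{marsat} account for amplitude modulations by using information around the stationary time.

The closest work is that of Cornish~\cite{cornish20,cornish26}, who samples a chirp according to its local bandwidth rather than its frequency. In Ref.~\cite{cornish26} the signal is divided into overlapping blocks, each block is heterodyned and transformed, and the merger receives a separate FFT. That method handles precession and frequency turnovers, and its accuracy is assessed numerically. We share its idea of sampling along the track. We add a closed formula without blocks, a proof of exponential convergence, and matching upper and lower bounds on the cost.

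Several ingredients come from numerical analysis. Oscillatory integrals can be computed at frequency-independent cost with smooth windows~\cite{bruno} or along steepest-descent paths~\cite{nsd}. Warped sampling grids appear in Ref.~\cite{clark}. Our mask is the Fourier transform of the Gaussian-regularized sinc kernel~\cite{qian}, and discarding terms whose local frequency exceeds the Nyquist limit is a known remedy in optics~\cite{blas}. The error analysis adapts the contour method for the trapezoidal rule~\cite{trefethen}. The lower bound uses a product that vanishes at the nodes, as in Ref.~\cite{sugihara}.

\section{Frequency-Domain Waveforms from Sparse Samples}\label{sec:method}

We first treat a general chirp and then specialize to compact binaries. We use $\tilde h(\omega)=\int h(t)e^{-i\omega t}dt$ and $x_+=\max(x,0)$.

\subsection{General Chirps}

Consider a signal on an open interval $I$, possibly the whole line, written as
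\begin{equation}
h(t)=a(t)e^{i\phi(t)},\qquad \nu(t)=\phi'(t).
\end{equation}
We call the real function $\phi$ the \emph{carrier} and $\nu$ the \emph{track}. The amplitude $a$ is complex and may vanish, so the carrier need not be the exact phase of the signal.

\subsubsection{The masked sum}

Choose an increasing real function $u(t)$. Its derivative $\rho=u'>0$ is the local sampling rate, and the nodes $t_k$ are defined by $u(t_k)=k$, $k\in\mathbb Z$. The phase of the Fourier integrand advances from one node to the next by approximately
\begin{equation}
\xi_\omega(t)=\frac{\nu(t)-\omega}{\rho(t)}.
\end{equation}
The plain trapezoidal sum receives spurious contributions wherever $\xi_\omega$ is near a nonzero multiple of $2\pi$. We suppress them with the mask
\begin{equation}\label{eq:mask}
W(\xi)=\tfrac12\Big[\erf\big(\sqrt L\,(\xi+\pi)\big)-\erf\big(\sqrt L\,(\xi-\pi)\big)\Big]\quad\text{for }|\xi|\le\pi+1,
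\end{equation}
and $W=0$ otherwise. The parameter $L\ge2$ sets the accuracy. The rule is
\begin{equation}\label{eq:rule}
\boxed{\;Qh(\omega)=\sum_k W\big(\xi_\omega(t_k)\big)\,\frac{h(t_k)\,e^{-i\omega t_k}}{\rho(t_k)}\;}
\end{equation}
A node is \emph{active} at $\omega$ if its mask is nonzero. The rule is linear in $h$ and uses only real times. Consecutive nodes may be many GW cycles apart.

\subsubsection{Accuracy and stability guarantees}

Let $D_t$ be the closed complex disc with center $t$ and radius $r(t)=L/(2\rho(t))$. We call the signal and the grid \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(i)] For each $t\in I$, the real diameter of $D_t$ lies in $I$. The functions $a,\phi,u$ are holomorphic on a neighborhood of the union of these discs.
\item[(ii)] There is a function $A\ge0$ with the following property. For each $t\in I$ there are $\beta,\gamma,\delta\ge0$ with $\beta+\gamma+5\delta\le\frac12$ such that, for all $z\in D_t$,
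\begin{equation}\label{eq:adm}
|a(z)|\le A(t)e^{\beta\rho(t)|\Im z|},\quad
|\nu(z)-\nu(t)|\le\gamma\rho(t),\quad
|\rho(z)-\rho(t)|\le\delta\rho(t).
\end{equation}
\item[(iii)] $A$ is integrable on $I$, and $A(t)r(t)\to0$ at both ends of $I$.
\end{enumerate}
Condition (ii) asks that the sampling rate vary slowly, and that it exceed both the bandwidth of the amplitude and the drift of the track over about $L$ samples. It does not involve the size of $\nu$.

\begin{theorem}\label{thm:main}
For an admissible signal and grid, and for every real $\omega$,
\begin{equation}\label{eq:main}
\big|\tilde h(\omega)-Qh(\omega)\big|\le7e^{-L}\int_I A(t)\,e^{-\frac L2(|\xi_\omega(t)|-5)_+}\,dt .
\end{equation}
\end{theorem}

In particular, the error never exceeds $7e^{-L}\int_IA\,dt$. Nothing is assumed about the sign of $\nu'$ or the number of stationary points. The theorem therefore applies to higher modes whose frequency turns over, and to individual harmonics of an eccentric signal.

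A trained surrogate has regression and interpolation errors, which need not be analytic. The next result shows that the rule tolerates them.

\begin{theorem}\label{thm:stable}
There is a universal constant $C_0$ such that, for every $L\ge2$, every admissible grid and track, and arbitrary sample errors $e(t_k)$,
\begin{equation}\label{eq:stable}
\int_{\mathbb R}|Qe(\omega)|^2d\omega\le C_0\sum_k\frac{|e(t_k)|^2}{\rho(t_k)}.
\end{equation}
\end{theorem}

The sum on the right is the trapezoidal estimate of $\int|e|^2dt$. If a surrogate returns $h+e$ with $h$ admissible, the rule thus returns $\tilde h$ up to the error~\eqref{eq:main} and a term controlled by the mean-square error of the surrogate at the nodes.

\subsection{Compact Binary Coalescences}

\subsubsection{Signal class and grid}

We set $G=c=1$, measure time in units of the total mass $M$, and place the merger near $t=0$. For $0<\alpha\le\frac12$, define
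\begin{equation}
\tau(t)=\sqrt{1+t^2},\qquad S=\{t+iy:\ |y|<\alpha\tau(t)\}.
\end{equation}
Fix also $K\ge1$, $B\ge0$ and $p\ge-11/16$. The class $\mathcal H_p$ consists of the modes $h=ae^{i\phi}$ for which $a$ and $\phi$ are holomorphic on $S$ and, with $\tau=\tau(t)$,
\begin{align}
|\nu(t+iy)|&\le K\tau^{-3/8}&&\text{on }S,\label{eq:c1}\\
\nu'(t)&\ge K^{-1}\tau^{-11/8}&&\text{for }t\le-K,\label{eq:c2}\\
|a(t+iy)|&\le\tau^p\exp\Big[-\frac{t_+}{K}+\big(K\tau^{-11/16}+B\tau^{-5/8}\big)|y|\Big]&&\text{on }S.\label{eq:c3}
\end{align}
These are the scalings of a quasi-circular inspiral followed by exponential decay, up to normalization. The dominant mode has $p=-1/4$. Monotonicity is required only of the early track. The merger, mode mixing and the ringdown oscillations are all carried by $a$. An example is a truncated post-Newtonian (PN) inspiral, written in terms of $\tau$ and blended by error functions into a finite sum of damped quasinormal modes.

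Two features of Eq.~\eqref{eq:c3} are useful. First, PN corrections to the frequency beyond 1PN order are $O(\tau^{-3/4})$ and fit into the term $K\tau^{-11/16}$. A closed-form track $\nu=c_0\tau^{-3/8}+c_1\tau^{-5/8}$ is therefore sufficient. Second, $B>0$ admits a finite number of sidebands at the precession rate $O(\tau^{-5/8})$, as in simple precession. Non-precessing signals have $B=0$.

For an infinitely long inspiral we define $\tilde h$ as the limit, for $\eta\downarrow0$, of the transform of $he^{-\eta\tau}$. This is the ordinary transform whenever $h$ is integrable. We use the grid
\begin{equation}\label{eq:grid}
u(t)=C_1\Big[L\arsinh t+\sqrt L\,t\,\tau^{-11/16}+B\,t\,\tau^{-5/8}\Big],
\end{equation}
and discard the nodes with $t_k>4KL$. The constant $C_1$ depends only on $(\alpha,K,B)$, so one grid serves the whole class.

\subsubsection{Speed and accuracy guarantees}

We measure errors against the envelope
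\begin{equation}
E(\omega)=|\omega|^{-\kappa}\big(1+B|\omega|^{-1/6}\big),\qquad\kappa=\frac{8p}{3}+\frac{11}{6}\ge0 .
\end{equation}
For the dominant non-precessing mode this is the usual inspiral spectrum, $|\omega|^{-7/6}$.

\begin{theorem}\label{thm:cbc}
There are constants $C_1=C_1(\alpha,K,B)$ and $C=C(\alpha,K,B,p)$ such that the following holds for all $L\ge2$, $h\in\mathcal H_p$ and $\omega\ne0$.
\begin{enumerate}
\item[(a)] The transform exists, and $|\tilde h(\omega)-Qh(\omega)|\le CL^Ce^{-L}E(\omega)$.
\item[(b)] At most $C\big(L\ln L+B^2|\omega|^{-1/3}\big)$ nodes are active at $\omega$.
\item[(c)] Let $0<\omega_0\le1$ and $T=\omega_0^{-8/3}$. The number of nodes that are active at some $|\omega|\ge\omega_0$ is at most $C\big(L\ln(LT)+\sqrt L\,T^{5/16}+BT^{3/8}\big)$.
\end{enumerate}
\end{theorem}

An error $\varepsilon E(\omega)$ is reached with $L=O(\ln\varepsilon^{-1})$. For $B=0$, each frequency then needs $O(\ln\varepsilon^{-1}\ln\ln\varepsilon^{-1})$ samples, however low the frequency and however long the signal. In (c), $T$ is comparable to the time spent above $\omega_0$, so $T^{5/16}$ is comparable to $\sqrt{\Ncyc}$, and $BT^{3/8}$ to the number of precession cycles. No taper is required, but the model must be available at all active nodes. These begin before the mode enters the band.

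The factor $\ln L$ in (b) comes from the range of time scales around the merger. It cannot be avoided.

\begin{theorem}\label{thm:lower}
Fix a carrier satisfying Eqs.~\eqref{eq:c1} and~\eqref{eq:c2}, and fix $0<|\omega|\le1$. Suppose that a deterministic algorithm evaluates $h$ at no more than $n$ real times, possibly chosen adaptively, and returns $\tilde h(\omega)$ within $e^{-\ell}$ for every $h\in\mathcal H_p$ with this carrier. If $\ell\ge4K+12$, then
\begin{equation}
n\ge\frac{2}{\pi^2}\,\ell\,\arcosh\frac{\ell}{2K+6}.
\end{equation}
\end{theorem}

At any such frequency, the worst-case number of samples needed as $\varepsilon\to0$ is therefore $\Theta(\ln\varepsilon^{-1}\ln\ln\varepsilon^{-1})$.

\subsubsection{Gradients and Hessians}

If the nodes and the mask are held fixed during automatic differentiation, Eq.~\eqref{eq:rule} commutes with derivatives with respect to the source parameters $\bm\vartheta$. Each derivative of the inspiral phase brings down a factor $O(\tau^{5/8})$, which motivates the hypothesis below.

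\begin{corollary}\label{cor:der}
Let $h(t;\bm\vartheta)$ have continuous parameter derivatives up to order $J$ on an open set. Suppose that each derivative of order $j\le J$, divided by a fixed constant, belongs to $\mathcal H_{p+5j/8}$ with the same carrier as $h(\cdot;\bm\vartheta)$. Then the derivatives of order $j$ of $Qh$, at fixed nodes and mask, reproduce those of $\tilde h$ within $CL^Ce^{-L}|\omega|^{-5j/3}E(\omega)$, with $C$ independent of $L$, $\omega$ and $\bm\vartheta$. The same bound holds for $\omega^j\partial_\omega^j$, which generates the derivatives with respect to the total mass.
\end{corollary}

The factor $|\omega|^{-5j/3}$ is the size of the exact derivatives relative to $\tilde h$ in the inspiral. Differentiation thus preserves exponential accuracy and requires no additional nodes.

\section{Example Application: Surrogates in GW Inference}\label{sec:app}

\subsection{Waveform Generation}

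In \texttt{mlgw-jax}, neural networks predict the principal-component coefficients of the amplitude and phase of each mode. Equation~\eqref{eq:rule} can replace the interpolation and the FFT without retraining.
\begin{enumerate}
\item Tabulate the nodes $t_k$, and the principal components at those nodes, once per model.
\item For each template, evaluate the networks and the coefficients of the track.
\item For each requested frequency $f$, evaluate Eq.~\eqref{eq:rule} at $\omega=\pm2\pi Mf$. The transform of $h(t/M)$ is $M\tilde h(2\pi Mf)$, and the opposite sign gives that of the conjugate mode after conjugation.
\end{enumerate}
The active nodes lie in a fixed block around the merger and in one block around the solution of $\nu(t)=\omega$.

To illustrate the size of the grid, consider the leading-order inspiral, $\nu\propto|t|^{-3/8}$ for $t<0$. Appendix~\ref{app:newton} shows that condition (ii) holds with
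\begin{equation}\label{eq:newton}
\rho(t)=\frac{5.5\,L}{|t|}+\sqrt{L\,\nu'(t)},
\end{equation}
and that the number of nodes between $-T$ and $-T_0$ is at most
\begin{equation}\label{eq:count}
5.5\,L\ln(T/T_0)+3.9\sqrt{L\Ncyc}+1 .
\end{equation}
Table~\ref{tab} evaluates this expression for three systems.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
Masses $[M_\odot]$ & $T$ [s] & $f_s$ [Hz] & $\Ncyc$ & Uniform grid & Eq.~\eqref{eq:count}\\
\midrule
$10+10$ & 10 & 8192 & $2.6\times10^2$ & $8.2\times10^4$ & $6.8\times10^2$\\
$1.4+1.4$ & 128 & 4096 & $4.4\times10^3$ & $5.2\times10^5$ & $1.7\times10^3$\\
$1.4+1.4$ & 8192 & 4096 & $6.0\times10^4$ & $3.4\times10^7$ & $4.3\times10^3$\\
\bottomrule
\end{tabular}
\caption{Time samples for the dominant mode of a leading-order inspiral, with $L=12$ ($7e^{-L}\simeq4\times10^{-5}$) and $T_0=100M$. The entries are values of a formula and are not benchmarks. The last column excludes the nodes after $-T_0$, whose number depends on the model but not on $T$.}
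\label{tab}
\end{table}

\subsection{Likelihood Evaluation}

Relative binning and reduced order quadrature read the template at a short list of $n_f$ frequencies. By Theorem~\ref{thm:cbc}, a non-precessing time-domain model supplies these values with $O(n_fL\ln L)$ terms per mode. The dense method takes $O(f_sT\ln(f_sT))$ operations.

The effect on the likelihood is also free of any explicit dependence on the duration. Let the data be $d=h_*+n$, with Gaussian noise $n$, and let $\ln\mathcal L=-\frac12\|d-h\|^2$ in the noise-weighted norm. A template error $\Delta h$ changes $\ln\mathcal L$ by $\langle d-h|\Delta h\rangle-\frac12\|\Delta h\|^2$. For fixed $h$ and $\Delta h$, the term $\langle n|\Delta h\rangle$ has standard deviation $\|\Delta h\|$. Hence
\begin{equation}
\mathbb E\,|\Delta\ln\mathcal L|\le\|\Delta h\|\Big(1+\|h_*-h\|+\tfrac12\|\Delta h\|\Big).
\end{equation}
In relative binning, the ratio of a mode to a reference $\tilde h_0$ is interpolated by piecewise constant or linear functions. If the error of the rule is at most $\varepsilon|\tilde h_0|$ at the listed frequencies, that mode contributes at most $\varepsilon\|h_0\|$ to $\|\Delta h\|$. The error of the binning itself is separate, and is the same as for a native frequency-domain model.

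\section{Conclusions}

We have shown that a time-domain surrogate can be evaluated at arbitrary frequencies without a dense grid or an FFT. The masked sum converges exponentially through inspiral, merger and ringdown, is stable, and preserves differentiability. For non-precessing signals its cost per frequency is independent of the duration and has the optimal dependence on the accuracy. This improves on the scaling of the generators in Refs.~\cite{source,romjax,purrer}, avoids the residual SPA error of Ref.~\cite{haberland}, and gives a convergence guarantee for sampling along a track in the spirit of Ref.~\cite{cornish26}.

The results have three limitations. First, they concern operation counts. The block of nodes around the merger can contain many hundreds of terms, so an optimized FFT may remain faster for short signals or when every Fourier bin is needed. Locating the crossover requires an implementation. Second, analyticity is a hypothesis that we have not tested on a trained model. An approximant with a finitely smooth ringdown attachment must be treated through Theorem~\ref{thm:stable}, or by applying Theorem~\ref{thm:main} to each analytic piece with a grid refined toward the junction. Third, the rule does not accelerate \texttt{mlgw-bns}, which is already a frequency-domain model. For neutron stars, its use is to make time-domain models available without the SPA.

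A natural next step is to derive cost bounds from Theorem~\ref{thm:main} for eccentric orbits and for generic two-spin precession.

\appendix
\section{Further Details and Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix $\omega$, write $\xi(z)=\xi_\omega(z)$, and set
\begin{equation}
F(z)=h(z)e^{-i\omega z},\qquad Z(z)=e^{2\pi iu(z)},\qquad\Phi(\zeta)=\tfrac12\big[1+\erf(\sqrt L\,\zeta)\big].
\end{equation}
The mask before truncation is $w(\xi)=\Phi(\xi+\pi)-\Phi(\xi-\pi)$. Integrating $\Phi'$ along a horizontal line gives $|\Phi(x+iy)|\le e^{Ly^2}\Phi(x)\le\frac12e^{L(y^2-x^2)}$ for $x\le0$. Since $\Phi(-\zeta)=1-\Phi(\zeta)$, for every complex $\zeta$ we have
\begin{equation}\label{eq:Phi}
|\Phi(\zeta)|\le\mathbf 1_{\{\Re\zeta>0\}}+\tfrac12e^{-L\Re(\zeta^2)}.
\end{equation}

\paragraph{Local estimates.}
Fix $t\in I$, and let $A,\rho,r,\xi$ without arguments denote the values at $t$. Condition (ii) gives $\delta\le1/10$. Cauchy's estimate gives $|\rho'(t)|\le\delta\rho/r$, and so $|r'(t)|\le1/10$.

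Suppose that $f$ is holomorphic on $D_t$, is real on its diameter, and satisfies $|f-f(t)|\le m$. The even part of $f-f(t)$ about $t$ has a double zero and is bounded by $m$. The Schwarz lemma then gives $|\Re f(t+iy)-f(t)|\le my^2/r^2$. Apply this to $\nu$ and $\rho$, and integrate vertically. For $0\le y\le r$ we obtain
\begin{equation}\label{eq:FZ}
|F(t+iy)|\le Ae^{-\rho y(\xi-\beta-\gamma/3)},\qquad|Z(t+iy)|\le e^{-2\pi\rho y(1-\delta/3)}.
\end{equation}
At $t-iy$ the same bounds hold with $(\xi,Z)$ replaced by $(-\xi,1/Z)$. In particular, in the region $|\Im z|\le r(\Re z)$, the equation $Z=1$ holds only at the nodes.

Put $\sigma=\gamma+5\delta\le\frac12$. Then $\gamma+\pi\delta\le\sigma(1-\delta)$, because $\sigma\le5-\pi$. From
\[
\xi(z)-\xi=\frac{\nu(z)-\nu(t)-\xi\,(\rho(z)-\rho)}{\rho(z)}
\]
we get, for $z\in D_t$,
\begin{equation}\label{eq:xi}
|\xi(z)-\xi|\le\frac{\gamma+\delta|\xi|}{1-\delta}\le\sigma+\frac{(|\xi|-\pi)_+}{9}.
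\end{equation}

Along each real radius of $D_t$, $u$ changes by at least $0.9L/2\ge0.9$. Hence $u$ maps $I$ onto $\mathbb R$, and the cells $J_k=\{t:|u(t)-k|\le\frac12\}$ cover $I$ with disjoint interiors. Each $J_k$ lies in $D_{t_k}$. With $\rho_k=\rho(t_k)$, for $t\in J_k$ we have
\begin{equation}\label{eq:cell}
|J_k|\ge\frac1{1.1\rho_k},\qquad|t-t_k|\le\frac1{1.8\rho_k}\le r(t),\qquad|h(t_k)|\le A(t).
\end{equation}
The last inequality holds because $t_k\in D_t$. Thus $|h(t_k)|/\rho_k\le1.1\int_{J_k}A\,dt$, and the sum~\eqref{eq:rule} converges absolutely.

\paragraph{An exact error formula.}
Define
\begin{equation}
\mathcal K(z)=\frac{\Phi(\xi(z)-\pi)-Z\,\Phi(\xi(z)+\pi)}{1-Z}.
\end{equation}
Its residue at $t_k$ is $w(\xi(t_k))/(2\pi i\rho_k)$. Direct substitution gives
\begin{equation}\label{eq:mirror}
1-\mathcal K(z)=\frac{\Phi(-\xi(z)-\pi)-Z^{-1}\Phi(-\xi(z)+\pi)}{1-Z^{-1}}.
\end{equation}
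Choose $T_1<T_2$ with $u(T_1),u(T_2)\in\mathbb Z+\frac12$. Let $\Gamma_\pm$ leave $T_1$ vertically, follow the curve $t\pm ir(t)$, and return vertically to $T_2$. The residue theorem gives
\begin{equation}\label{eq:exact}
\int_{T_1}^{T_2}F\,dt-\sum_{T_1<t_k<T_2}\frac{w(\xi(t_k))F(t_k)}{\rho_k}
=\int_{\Gamma_+}F\mathcal K\,dz+\int_{\Gamma_-}F(1-\mathcal K)\,dz .
\end{equation}
By Eq.~\eqref{eq:mirror} and the symmetry noted after Eq.~\eqref{eq:FZ}, the two integrals on the right obey the same estimates. We treat $\Gamma_+$.

\paragraph{The curve.}
At $z=t+ir$, each of the two terms in $F\mathcal K\,(1-Z)$ is bounded in modulus by
\begin{equation}\label{eq:term}
A\,e^{-\frac L2(x+\mu)}\,|\Phi(x+\Delta)|,\qquad\mu=\pi-\beta-\frac\gamma3-\frac{2\pi\delta}3 .
\end{equation}
Here $x=\xi-\pi$ for the first term, $x=\xi+\pi$ for the second, and $\Delta=\xi(z)-\xi$. Put $v=|x|\ge(|\xi|-\pi)_+$. Equation~\eqref{eq:xi} gives $|\Delta|\le\sigma+v/9$. Also,
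\[
\mu\ge\pi-\big(\tfrac12-\sigma\big)-\tfrac{2\pi}{15}\sigma\ge2.64+0.58\,\sigma .
\]
We now insert Eq.~\eqref{eq:Phi} into Eq.~\eqref{eq:term}.

The indicator is nonzero only if $x>-9/16$. In that case $(x+\mu)/2\ge1+(v-1)_+/2$.

For the Gaussian term, use
\[
\Re\big((x+\Delta)^2\big)=2\big(\Re\Delta+\tfrac x2\big)^2+\tfrac{x^2}2-|\Delta|^2\ge\tfrac{v^2}2-|\Delta|^2 .
\]
The total exponent divided by $L$ is therefore at most
\[
\frac v2-1.32-0.29\,\sigma-\frac{v^2}2+\Big(\sigma+\frac v9\Big)^2\le-1.215+0.612\,v-0.487\,v^2 .
\]
The inequality is checked at $\sigma=0$ and $\sigma=\frac12$, which suffices because the left side is convex in $\sigma$. The right side is at most $-1-(v-1)_+/2$, since both $0.215-0.612v+0.487v^2$ and $0.715-1.112v+0.487v^2$ have negative discriminant.

Write $\Omega(t)=e^{-\frac L2(|\xi(t)|-5)_+}$. Since $(v-1)_+\ge(|\xi|-5)_+$, the expression~\eqref{eq:term} is at most $\frac32Ae^{-L}\Omega$. On the curve, $|1-Z|^{-1}\le1.003$ and $|dz|\le1.005\,dt$. The two terms on the two curves thus contribute at most $6.1\,e^{-L}\int_IA\Omega\,dt$.

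\paragraph{The vertical segments.}
At $z=T_j+iy$, condition (ii) gives $|\Re u(z)-u(T_j)|\le\frac19\Im u(z)$. Since $Z(T_j)=-1$, either $\Re Z\le0$ or $|Z|\le e^{-9\pi/2}$. In both cases $|1-Z|\ge\frac12$.

The bound~\eqref{eq:term} holds there with $L/2$ replaced by $\rho y\in[0,L/2]$, and $e^{-\rho y(x+\mu)}\le1+e^{-\frac L2(x+\mu)}$. Moreover, by Eq.~\eqref{eq:Phi} and the lower bound on $\Re((x+\Delta)^2)$, the factor $|\Phi(x+\Delta)|$ is bounded by a constant depending only on $L$. Together with the estimate for the curve, this shows that each segment contributes at most $C_LA(T_j)r(T_j)$. By (iii), this tends to zero as $T_1$ and $T_2$ approach the ends of $I$.

\paragraph{Truncation of the mask.}
Let $|\xi(t_k)|=\pi+1+b$ with $b>0$. Then
\[
0\le w(\xi(t_k))\le\tfrac12e^{-L(1+b)^2}\le\tfrac12e^{-L-2Lb}.
\]
On $J_k$, Eq.~\eqref{eq:xi} gives $|\xi(t)|\le5+\frac{10}9b$, so $\Omega(t)\ge e^{-2Lb}$. By Eq.~\eqref{eq:cell}, replacing $w$ with $W$ changes the sum by at most $0.55\,e^{-L}\int_IA\Omega\,dt$. Since $6.1+0.55<7$, Eq.~\eqref{eq:main} follows.\qed

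\subsection{Proof of Theorem~\ref{thm:stable}}

We use two classical results. For $G\in L^2(\mathbb R)$, let
\[
G^\sharp(t)=\sup_{\omega_1<\omega_2}\Big|\int_{\omega_1}^{\omega_2}G(\omega)e^{i\omega t}d\omega\Big|.
\]
The Carleson--Hunt theorem~\cite{carleson,grafakos} states that $\|G^\sharp\|_2\le C\|G\|_2$. The Hardy--Littlewood maximal operator $\mathcal M$ is also bounded on $L^2(\mathbb R)$. All constants in this proof are universal.

Put $g_k(t)=\int G(\omega)W(\xi_\omega(t_k))e^{i\omega t}d\omega$. The mask takes values in $[0,1]$, and its superlevel sets are intervals. Writing $W=\int_0^1\mathbf 1_{\{W>s\}}ds$ gives $|g_k|\le G^\sharp$.

Fix a Schwartz function $\psi$ with $\tilde\psi=1$ on $[-\pi-1,\pi+1]$. The spectrum of $g_k$ lies within $(\pi+1)\rho_k$ of $\nu(t_k)$. Hence $g_k$ is unchanged by convolution with $\rho_k\psi(\rho_kt)e^{i\nu(t_k)t}$. For $t\in J_k$ we have $\rho_k|t-t_k|\le1$, and so
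\[
|g_k(t_k)|\le C\int\frac{\rho_k\,G^\sharp(s)\,ds}{1+\rho_k^2(t-s)^2}\le C\,\mathcal MG^\sharp(t).
\]
Square this inequality, integrate over $J_k$, use Eq.~\eqref{eq:cell}, and sum over $k$. The result is $\sum_k|g_k(t_k)|^2/\rho_k\le C\|G\|_2^2$. For finitely many nonzero $e(t_k)$, the Cauchy--Schwarz inequality now gives
\[
\Big|\int Qe\,\overline G\,d\omega\Big|=\Big|\sum_k\frac{e(t_k)\overline{g_k(t_k)}}{\rho_k}\Big|\le C\Big(\sum_k\frac{|e(t_k)|^2}{\rho_k}\Big)^{1/2}\|G\|_2 .
\]
Equation~\eqref{eq:stable} follows by duality, and extends to general sequences by continuity.\qed

\subsection{Proofs of Theorem~\ref{thm:cbc} and Corollary~\ref{cor:der}}

Here $\lesssim$ and $\asymp$ hide constants that depend only on the class, and $c>0$ denotes such a constant.

For $z=t+iy\in S$, write $z=\sinh(s_1+is_2)$ using the principal branch of $\arsinh$. Then $\tau(t)\le\cosh s_1$ and $|y|=\cosh s_1|\sin s_2|$, so $|\sin s_2|<\frac12$. The continuation $\tau(z)=\cosh(s_1+is_2)$ therefore satisfies
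\begin{equation}\label{eq:geom}
|\Im\arsinh z|<\frac\pi6,\qquad\Re\tau(z)\ge\frac{\sqrt3}2\tau(t),\qquad|\tau(z)|\asymp\tau(t).
\end{equation}

\paragraph{Admissibility.}
Since $(t\tau^{-m})'=\tau^{-m}(1-m+m\tau^{-2})$, Eq.~\eqref{eq:grid} gives
\begin{equation}\label{eq:rho}
\rho\asymp C_1\big(L\tau^{-1}+\sqrt L\,\tau^{-11/16}+B\tau^{-5/8}\big),\qquad r\le\frac{\tau}{2C_1}.
\end{equation}
The disc of radius $\alpha\tau(t)/4$ about $t$ lies in $S$. On it, $|\rho(z)|\lesssim\rho(t)$ and $|\nu(z)|\lesssim\tau^{-3/8}$. For large $C_1$, Cauchy's estimate gives $|\rho'|\lesssim\rho/\tau$ and $|\nu'|\lesssim\tau^{-11/8}$ on $D_t$. Hence Eq.~\eqref{eq:adm} holds with
\[
\delta\lesssim\frac r\tau\lesssim\frac1{C_1},\qquad
\gamma\lesssim\frac{L\tau^{-11/8}}{\rho^2}\lesssim\frac1{C_1^2},\qquad
\beta\lesssim\frac{K\tau^{-11/16}+B\tau^{-5/8}}{\rho}\lesssim\frac1{C_1},
\]
and with $A\lesssim\tau^pe^{-t_+/(2K)}$. Fix $C_1$, independently of $p$ and $L$, so that $\beta+\gamma+5\delta\le\frac12$.

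By Eq.~\eqref{eq:geom}, the signal $h_\eta=he^{-\eta\tau}$ obeys the same bounds with an extra factor $e^{-c\eta\tau}$ in $A$. It therefore also satisfies (iii), and Theorem~\ref{thm:main} applies to it. All estimates below are uniform in $\eta$.

\paragraph{Three regions.}
Equations~\eqref{eq:c1} and~\eqref{eq:c2} imply $\nu\asymp\tau^{-3/8}$ for $t\le-K$. By Eq.~\eqref{eq:rho}, we can choose $T_*\asymp L^{8/5}$, with $T_*\ge K$, so that $20\rho\le\nu$ for $t\le-T_*$. Equation~\eqref{eq:rho} also gives $\rho\lesssim L\tau^{-5/8}$, and so $r\gtrsim\tau^{5/8}$. Finally, wherever $|\nu-\omega|\ge10\rho$, no node is active and
\begin{equation}\label{eq:far}
\Omega\le e^{-r|\nu-\omega|/2}.
\end{equation}
We bound $\int A\Omega\,dt$ and count the active nodes in each of three regions.

\emph{Region 1: $t\ge-T_*$.} Here $\int A\,dt\lesssim L^C$. Choose $C_2$ so that $C_2L\ge2\sup|\nu|+20\sup\rho$. If $|\omega|\le C_2L$, then $1\lesssim L^\kappa|\omega|^{-\kappa}$. Otherwise Eq.~\eqref{eq:far} gives $\Omega\le e^{-c|\omega|}\lesssim|\omega|^{-\kappa}$. In either case this region contributes $\lesssim L^C|\omega|^{-\kappa}$, after enlarging $C$. The number of retained nodes in it is at most
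\[
1+u(4KL)-u(-T_*)\lesssim L\ln L+\sqrt L\,T_*^{5/16}+BT_*^{3/8}\lesssim L\ln L .
\]
The discarded nodes $t_k>4KL$ can be active only if $|\omega|\le C_2L$. Their cells lie in $t\ge2KL-1$. By Eq.~\eqref{eq:cell} and the decay of $A$, omitting them costs $\lesssim L^Ce^{-L}|\omega|^{-\kappa}$.

\emph{Region 2: $t<-T_*$ and $\omega/2<\nu<2\omega$.} This region is an interval, and is empty for $\omega<0$. On it, $\tau\asymp\tau_\omega=\omega^{-8/3}$. Since $\tau\gtrsim L^{8/5}$, we have
\[
\rho\asymp\rho_\omega=\sqrt L\,\tau_\omega^{-11/16}+B\tau_\omega^{-5/8}.
\]
Change variable from $t$ to $\nu$ and use Eq.~\eqref{eq:c2}. Because $\int\Omega\,d\nu\lesssim\rho_\omega$,
\[
\int A\Omega\,dt\lesssim\tau_\omega^{\,p+11/8}\rho_\omega=\omega^{-\kappa}\big(\sqrt L+B\omega^{-1/6}\big).
\]
The active nodes satisfy $|\nu-\omega|\lesssim\rho_\omega$, so they lie in a time interval of length $\lesssim\rho_\omega\tau_\omega^{11/8}$. Their number is $\lesssim1+\rho_\omega^2\tau_\omega^{11/8}\lesssim L+B^2\omega^{-1/3}$.

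\emph{Region 3: the rest of $t<-T_*$.} Here $|\nu-\omega|\ge\frac12\max(\nu,|\omega|)\ge10\rho$, so no node is active. Equation~\eqref{eq:far} gives $\Omega\le e^{-c\tau^{1/4}-c|\omega|}$. The contribution is $\lesssim e^{-c|\omega|}\lesssim|\omega|^{-\kappa}$.

\paragraph{Conclusion.}
Adding the three regions proves (b), and proves the bound in (a) for $h_\eta$. The sum $Qh_\eta(\omega)$ is finite and tends to $Qh(\omega)$. Therefore
\[
\limsup_{\eta,\eta'\to0}|\tilde h_\eta(\omega)-\tilde h_{\eta'}(\omega)|\le2CL^Ce^{-L}E(\omega)
\]
for every $L$. The limit $\tilde h(\omega)$ thus exists and satisfies (a).

A node that is active at some $|\omega|\ge\omega_0$ lies in Region 1 or 2, and hence in $[-C\max(T,T_*),4KL]$. Evaluating Eq.~\eqref{eq:grid} at the two ends of this interval gives (c).\qed

\medskip
For Corollary~\ref{cor:der}, note that the transform of $h_\eta$ can be differentiated under the integral sign. The argument just given shows that the transforms of its derivatives converge as $\eta\to0$, locally uniformly in $\bm\vartheta$ and in $\omega\ne0$. The derivatives of $\tilde h$ are thus the transforms of the derivatives of $h$. Now apply (a) with $p+5j/8$ in place of $p$, which raises $\kappa$ by $5j/3$. At fixed mask, $\partial_\omega^jQh=Q[(-it)^jh]$, and $(-it)^jh$ is a constant multiple of a member of $\mathcal H_{p+j}$. This raises $\kappa$ by $8j/3$, and multiplication by $\omega^j$ gives the stated bound.\qed

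\subsection{Proof of Theorem~\ref{thm:lower}}

Run the algorithm on $h=0$. Let $\sinh s_1,\dots,\sinh s_n$ be the times it queries, adding arbitrary times if there are fewer than $n$. With $\lambda=K+3$, define
\[
g(z)=e^{-\lambda\tau(z)}\prod_{j=1}^n\tanh^2(\arsinh z-s_j),\qquad h_\pm(z)=\pm g(z)e^{i\omega z}.
\]
We have $|\tanh\zeta|\le1$ for $|\Im\zeta|\le\pi/4$. By Eqs.~\eqref{eq:c1} and~\eqref{eq:geom}, the amplitudes $a_\pm=h_\pm e^{-i\phi}$ satisfy on $S$
\[
|a_\pm|\le\exp\Big[\Big(\frac{1+K}2-\frac{\sqrt3}2\lambda\Big)\tau\Big]\le e^{-2\tau}\le\tau^pe^{-t_+/K}.
\]
Thus $h_\pm\in\mathcal H_p$. Both signals vanish at every queried time, so the algorithm gives the same answer for both. Their transforms at $\omega$ are $\pm\int g\,dt$, and therefore $\int g\,dt\le e^{-\ell}$.

Set $R=\arcosh(\ell/(2\lambda))\ge1$ and substitute $t=\sinh s$. On the real line $g\ge0$ and $dt\ge ds$, and $\lambda\tau\le\ell/2$ for $|s|\le R$. Jensen's inequality and the identity $\int_{\mathbb R}\ln|\tanh s|\,ds=-\pi^2/4$ give
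\[
e^{-\ell}\ge e^{-\ell/2}\int_{-R}^R\prod_{j=1}^n\tanh^2(s-s_j)\,ds\ge2R\,\exp\Big(-\frac\ell2-\frac{\pi^2n}{4R}\Big).
\]
Since $2R\ge1$, we conclude that $n\ge2R\ell/\pi^2$.\qed

\subsection{The Leading-Order Inspiral Grid}\label{app:newton}

Let $P\in(0,1)$ be the fraction of $\rho(t)$ contributed by the first term of Eq.~\eqref{eq:newton}. Then $r/|t|=P/11$. The two terms of $\rho$ are proportional to $|t|^{-1}$ and $|t|^{-11/16}$, and $\nu'\propto|t|^{-11/8}$. We may therefore take
\[
\delta=\frac{P}{11-P}\le\frac P{10},\qquad
\gamma=\frac{r\nu'}{\rho}\Big(1-\frac P{11}\Big)^{-11/8}=\frac{(1-P)^2}2\Big(1-\frac P{11}\Big)^{-11/8}\le\frac{1-P}2 .
\]
The last step uses $(1-P/11)^{11/8}\ge1-P/8\ge1-P$. A power-law amplitude satisfies Eq.~\eqref{eq:adm} with $\beta=0$ and $A$ a constant multiple of $|a|$. Hence $\beta+\gamma+5\delta\le\frac12$.

Finally, $\Ncyc=\frac1{2\pi}\int_{-T}^0\nu\,dt=\frac4{5\pi}T\nu(-T)$, and so
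\[
\int_{-T}^0\sqrt{\nu'}\,dt=\frac{16}5\sqrt{\frac38T\nu(-T)}=\frac{16}5\sqrt{\frac{15\pi}{32}\Ncyc}\le3.9\sqrt{\Ncyc}.
\]
Integrating Eq.~\eqref{eq:newton} then gives Eq.~\eqref{eq:count}.

\end{document}
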